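\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Post-gelation solutions at large times]{Large time behavior of post-gelation solutions of the coagulation equation with a product kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the large time behavior of Smoluchowski's equation with kernel $(mm')^\alpha$ in the whole range $1/2<\alpha<1$, where gelation occurs and the equation has no explicit solution formula. If the initial masses are bounded away from zero, then every solution, multiplied by $t$, converges to the profile of the post-gelation solution found by Leyvraz and Tschudi in 1982. In particular, the mass outside the gel is equivalent to $C/t$, and $C$ depends on the initial condition only through the infimum of its support. The proof combines a relative entropy with an approximate monotonicity that all solutions acquire at large times.
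\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coagulation models}
This article studies what becomes of a coagulating system long after a gel has formed, for a family of models which cannot be solved explicitly.

Suppose that two particles with masses $m$ and $m'$ merge at rate $(mm')^\alpha$. One may think of $m^\alpha$ as the reactive surface of a particle. For integer masses, the concentrations $c_t(k)$ obey Smoluchowski's equation
\begin{equation}\label{coag}
\frac{\dd}{\dd t}c_t(k)=\frac12\sum_{i+j=k}(ij)^\alpha c_t(i)c_t(j)-k^\alpha c_t(k)\sum_{j\ge1}j^\alpha c_t(j).
\end{equation}
We refer to \cite{Aldous,LeyRev} for surveys. The exponent $\alpha=1$ gives the multiplicative kernel, for which generating functions turn \eqref{coag} into a first order PDE. The exponents $1/2<\alpha<1$ give the standard model of polymerization with steric hindrance \cite{HEZ,LT82}, and no such reduction is known for them.

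\subsection{The gelation phase transition}
Each merger conserves mass. Nevertheless, when $\alpha>1/2$, the total mass $M_t=\sum_k kc_t(k)$ starts to decrease in finite time, because mass escapes to infinitely large particles \cite{Jeon,EMP}. This is {\it gelation}.

For $\alpha=1$, Normand and Zambotti \cite{NZ} gave a complete description of the solution after gelation, for general initial conditions. Their formula for the mass shows that
\begin{equation}\label{NZlimit}
\lim_{t\to\infty}tM_t=\frac1{m_0},
\end{equation}
where $m_0$ is the infimum of the support of the initial condition.

For $1/2<\alpha<1$, Leyvraz and Tschudi \cite{LT82} observed that \eqref{coag} has particular solutions of the form
\begin{equation}\label{LT}
c_t(k)=\frac{a_k}{t+t_0},
\end{equation}
which lose mass from the start. Such solutions have since been expected to describe the late stage of the evolution in general; see \cite{vDE,LeyRev}. To our knowledge this has not been proved for any $\alpha\in(1/2,1)$, even for $c_0(k)=\one_{\{k=1\}}$ or for initial conditions close to \eqref{LT}.

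\subsection{Main result}
We prove that \eqref{LT} attracts all solutions, for all $1/2<\alpha<1$. In the discrete setting, if $c_0$ is summable and $c_0(1)>0$, then
\[
\lim_{t\to\infty}\sum_{k\ge1}k\,|t\,c_t(k)-a_k|=0 .
\]
Theorem \ref{main} below treats any finite initial measure with $m_0>0$. It requires no smallness, no regularity and no moment, and the initial mass may be infinite. In particular, \eqref{NZlimit} extends to
\[
\lim_{t\to\infty}tM_t=M^*\,m_0^{1-2\alpha},\qquad M^*:=\sum_{k\ge1}ka_k .
\]
The theorem applies to every solution, so that uniqueness plays no role.

By compactness, the problem reduces to showing that $(a_k)$ is the only nondegenerate bounded solution, defined for all $\tau=\log t\in\R$, of the equation satisfied by $f_k=tc_t(k)$. We use the entropy
\[
H=\sum_{k\ge1}\Bigl(f_k-a_k-a_k\log\frac{f_k}{a_k}\Bigr).
\]
Its derivative contains a sum over triples $(i,j,i+j)$ whose terms have both signs. We prove that this sum has the right sign as soon as $p_k=k^\alpha f_k$ satisfies
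\begin{equation}\label{cone}
p_k\le\tfrac32\,p_i\qquad\text{for all } i<k .
\end{equation}
We then prove, by induction on $k$, that the dynamics enforces \eqref{cone}. The constant $3/2$ cannot be replaced by $1$ in that argument, because the equation does not preserve monotone sequences.

\subsection{Limiting concentrations}
The profile in \eqref{LT} is characterized by the fact that $u_k:=k^\alpha a_k$ satisfies
\begin{equation}\label{profile}
u_k=a_k+\frac12\sum_{i+j=k}u_iu_j\quad(k\ge1),\qquad \sum_{k\ge1}u_k=1 .
\end{equation}
These relations imply $\sum_k a_k=1/2$. By our result, $(2a_k)$ is therefore the limiting law of $1/m_0$ times the mass of a uniformly chosen particle.

Equation \eqref{profile} can be read in terms of branching processes. Give the leaves of a critical binary Galton--Watson tree independent marks with law $(2a_k)$. Then the sum of the marks has law $(u_k)$. Accordingly, $a_k$ decays like $k^{-\alpha-3/2}$. Thus the system selects a critical state which does not depend on its initial state. For $\alpha=1$, $(u_k)$ is the critical Borel law, and Merle and Normand \cite{MN} relate the post-gelation solution to self-organized criticality in a random graph model.

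\subsection{Bibliographical comments}
Global solutions are constructed in \cite{LT81,Norris,Lau}. The particular solutions \eqref{LT} and their tails are studied in \cite{LT82,Ley83,HEZ,vDE}. Proposition \ref{prof} contains a proof of the known facts that we need, together with the monotonicity of $ku_k$, which is essential here. The induction used for the latter is in the spirit of Kaluza's work on log-convex sequences \cite{Kaluza}.

The rigorous results that we know of on the decay of the mass for non-solvable gelling kernels are upper bounds \cite{Lau,EMP}. Lemma \ref{mass} is a variant of the estimates in these papers and in \cite{Jeon,Fournier}. Convergence to self-similarity is known for the solvable kernels \cite{MP}, and for some kernels without gelation, such as perturbations of the constant kernel \cite{CT}.

The function $H$ has the form of Volterra's Lyapunov function in population dynamics \cite{HS}. Lyapunov functionals for the rescaled coagulation equation with constant kernel were found by Lauren\c cot and Mischler \cite{LM}.

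\subsection{Plan of the article}
Section 2 contains the statement of the main theorem, the a priori estimates and the study of the profile. In Section 3, which is the core of the paper, we classify the solutions of the rescaled equation that exist for all times. In Section 4 we deduce the main theorem and apply it to the underlying particle system.

\section{Smoluchowski's equation}

The exponent $\alpha\in(1/2,1)$ is fixed from now on. We use the following notation.
\begin{itemize}
\item $r_k=k^\alpha$ for $k\in\N^*=\{1,2,\dots\}$.
\item $(x*y)_k=\sum_{j=1}^{k-1}x_jy_{k-j}$ for sequences indexed by $\N^*$. In particular $(x*y)_1=0$.
\item $\la\mu,\phi\ra=\int\phi\,\dd\mu$ and $\Delta\phi(m,m')=\phi(m+m')-\phi(m)-\phi(m')$.
\item For a family $(\mu_t)$ of measures on $(0,\infty)$,
\[
N_t=\la\mu_t,1\ra,\qquad S_t=\la\mu_t,m^\alpha\ra,\qquad M_t=\la\mu_t,m\ra .
\]
\end{itemize}

\begin{definition}\label{defsol}
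A measurable family $(\mu_t)_{t\ge0}$ of finite non-negative measures on $(0,\infty)$ is a solution of Smoluchowski's equation if, for all $t>0$,
\begin{itemize}
\item $\int_0^tS_s^2\,\dd s<\infty$,
\item for every bounded measurable function $\phi$,
\begin{equation}\label{weak}
\la\mu_t,\phi\ra=\la\mu_0,\phi\ra+\frac12\int_0^t\la\mu_s\otimes\mu_s,(mm')^\alpha\Delta\phi\ra\,\dd s .
\end{equation}
\end{itemize}
\end{definition}

Given the first condition, it is equivalent to require \eqref{weak} only for continuous $\phi$ with compact support. Let $(a_k)$ be the unique non-negative solution of \eqref{profile}, and $M^*=\sum_kka_k<\infty$; see Proposition \ref{prof}.

\begin{theorem}\label{main}
Let $\mu_0$ be a non-zero finite measure with $m_0:=\inf\operatorname{supp}\mu_0>0$. Every solution $(\mu_t)_{t\ge0}$ starting from $\mu_0$ has the following properties.
\begin{enumerate}
\item For all $t>0$, $M_t\le Cm_0^{1-2\alpha}/t$, where $C$ depends only on $\alpha$.
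\item For every continuous function $\phi$ on $[m_0,\infty)$ such that $\phi(m)/m$ is bounded,
\[
\lim_{t\to\infty}t\,\la\mu_t,\phi\ra=m_0^{-2\alpha}\sum_{k\ge1}a_k\,\phi(km_0).
\]
\item In particular, as $t\to\infty$,
\[
tN_t\to\tfrac12m_0^{-2\alpha},\qquad tS_t\to m_0^{-\alpha},\qquad tM_t\to M^*m_0^{1-2\alpha}.
\]
\item If $\mu_0$ is carried by $m_0\N^*$, then so is $\mu_t$, and
\[
\lim_{t\to\infty}\sum_{k\ge1}k\,\bigl|\,m_0^{2\alpha}\,t\,\mu_t(\{km_0\})-a_k\bigr|=0 .
\]
\end{enumerate}
These limits are uniform over all solutions starting from $\mu_0$.
\end{theorem}

\begin{rem}{\rm
\begin{itemize}
\item The measure $\mu_0$ need not have an atom at $m_0$. Even if it has a density, the limit is carried by the multiples of $m_0$.
\item For $\alpha=1$, the solution of \eqref{profile} is $a_k=k^{k-2}e^{-k}/k!$, so that $M^*=1$ and the last limit in (3) is \eqref{NZlimit}.
\item We obtain no rate of convergence, and we do not treat the case $m_0=0$ or kernels which are not of product form.
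\end{itemize}}
\end{rem}

The image of $\mu_{t/m_0^{2\alpha}}$ under $m\mapsto m/m_0$ is again a solution. We therefore assume from now on that $m_0=1$.

\subsection{Preliminaries}
If $\phi$ is bounded and subadditive, then $\la\mu_t,\phi\ra$ is non-increasing by \eqref{weak}. The choice $\phi=\one_{(0,1)}$ shows that $\mu_t$ is carried by $[1,\infty)$, so that $N_t\le S_t\le M_t$. The choice $\phi=1$ gives
\begin{equation}\label{number}
\dot N_t=-\tfrac12S_t^2\le-\tfrac12N_t^2,\qquad\text{hence}\qquad N_t\le 2/t .
\end{equation}
For $L\ge1$, the truncated mass $M^L_t:=\la\mu_t,m\wedge L\ra$ is also non-increasing.

\begin{lemma}\label{mass}
There is a constant $C$, depending only on $\alpha$, such that for all $t\ge0$, $\delta>0$ and $L\ge1$,
\begin{equation}\label{massineq}
\sqrt{M_{t+\delta}}\le\sqrt{M_t^L}+C\,L^{1/2-\alpha}\,\delta^{-1/2}.
\end{equation}
In particular $tM_t$ is bounded by a constant depending only on $\alpha$.
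\end{lemma}

\begin{proof}
Let $P_s=\la\mu_s,m^\alpha\one_{[L,\infty)}\ra$. For $\phi=m\wedge L$ we have $\Delta\phi\le-L\one_{\{m,m'\ge L\}}$, so that $\frac L2\int_t^{t+\delta}P_s^2\,\dd s\le M_t^L$. Hence there is $s\in[t,t+\delta]$ with $P_s^2\le 2M_t^L/(L\delta)$. It follows that
\[
M^{2L}_{t+\delta}\le M_s^{2L}\le M_s^L+L^{1-\alpha}P_s\le\Bigl(\sqrt{M_t^L}+\frac{L^{1/2-\alpha}}{\sqrt{2\delta}}\Bigr)^2 .
\]
Set $q=2^{1/2-\alpha}<1$, and apply this inequality successively with $2^nL$ and $(1-q)q^n\delta$ in place of $L$ and $\delta$, for $n\ge0$. The increments of the square root form a geometric series with ratio $\sqrt q$, and \eqref{massineq} follows by monotone convergence. For the last claim, take $L=1$ and $\delta=t$, and use \eqref{number}.
\end{proof}

\subsection{The smallest particles}
For $j\in\N^*$ let
\[
n_j(t)=\mu_t([j,j+1)),\qquad e_j(t)=\int_{[j,j+1)}(m-j)\,\mu_t(\dd m).
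\]
The next lemma shows that the smallest particles keep a concentration of order $1/t$, and that the masses concentrate on the integers.

\begin{lemma}\label{small}
There are $c,t_0>0$, depending only on $\alpha$ and $\mu_0$, such that $t\,n_1(t)\ge c$ for $t\ge t_0$. For each $j$, $t\,e_j(t)\to0$ as $t\to\infty$, uniformly over the solutions starting from $\mu_0$.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Let $\theta=\theta(t)=\int_0^tS_s\,\dd s$. No merger produces a mass in $[1,2)$, so on this interval $\mu_t(\dd m)=e^{-m^\alpha\theta}\mu_0(\dd m)$. Thus $n_1$ and $e_1$ are functions of $\theta$ determined by $\mu_0$, and $n_1>0$. Since $n_1\le2/t$, we have $\theta(t)\to\infty$, uniformly over solutions. We use $\theta$ as time variable. Because $1=\inf\operatorname{supp}\mu_0$, the normalized restriction of $\mu_t$ to $[1,2)$ converges weakly to $\delta_1$. Therefore, as $\theta\to\infty$,
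\[
\frac{e_1}{n_1}\to0,\qquad \beta:=-\frac{\dd\log n_1}{\dd\theta}=\frac1{n_1}\int_{[1,2)}m^\alpha\mu_t(\dd m)\to1 .
\]
Note also that $\beta\le2$.

\item Let $j\ge2$. A particle with mass in $[j,j+1)$ can only be created from two particles with masses in $[1,j)$. Moreover the fractional part is subadditive. Hence $n_j$ is created at rate at most $Sr_j\sum_{i<j}n_i$, and $e_j$ at rate at most $Sr_j\sum_{i<j}e_i$. The loss rates are at least $Sr_jn_j$ and $Sr_je_j$. Both $y_j=n_j/n_1$ and $y_j=e_j/n_1$ therefore satisfy
\[
\frac{\dd y_j}{\dd\theta}\le r_j\sum_{i<j}y_i-(r_j-\beta)y_j .
\]
For large $\theta$ we have $r_j-\beta\ge(r_2-1)/2>0$. For bounded $\theta$ we have $y_j\le N_0/n_1$, which is bounded. By induction on $j$, $n_j/n_1$ is bounded and $e_j/n_1\to0$, uniformly over solutions. As $tn_1\le2$, the second claim follows.

\item By \eqref{number},
\[
\frac{\dd}{\dd\theta}\log\frac N{n_1}=\beta-\frac S{2N}.
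\]
Choose $K$ with $r_K\ge8$, and let $B$ be a bound for $\sum_{j<K}n_j/n_1$. If $N/n_1\ge2B$, then $\mu_t([K,\infty))\ge N/2$, so that $S\ge4N$ and the derivative above is non-positive. Hence $N\le B'n_1$ at all times, with $B'$ depending only on $\alpha$ and $\mu_0$.

Finally, let $t$ be such that $\theta(t)\ge1$, and choose $t'\le t$ with $\theta(t)-\theta(t')=1$. By the Cauchy--Schwarz inequality and \eqref{number},
\[
1\le t\int_{t'}^tS_s^2\,\dd s\le2tN_{t'}\le2B'\,t\,n_1(t')\le2B'e^2\,t\,n_1(t).\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{The profile}

\begin{prop}\label{prof}
There is a unique non-negative sequence $(a_k)$ such that $u_k=r_ka_k$ satisfies \eqref{profile}. It is positive and has the following properties.
\begin{enumerate}
\item The sequence $(ku_k)$ is non-increasing.
\item $\sum_ka_k=1/2$ and $M^*=\sum_kka_k<\infty$.
\item $a_k\sim\sqrt{M^*/(2\pi)}\;k^{-\alpha-3/2}$ as $k\to\infty$.
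\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega_k=1-1/r_k$. Define $b_1=1$ and $\omega_kb_k=\frac12(b*b)_k$ for $k\ge2$. The non-negative solutions of the first equation in \eqref{profile} are the sequences $u_k=b_kx^k$ with $x\ge0$. At most one of them has sum $1$, which proves uniqueness.

\smallskip\noindent{\it Step 1: $v_k:=kb_k$ is log-convex.}
The sequence $n(\omega_{n+1}-\omega_n)$, $n\ge1$, is non-increasing. Indeed, for $x\ge1$, the logarithmic derivative of $x(x^{-\alpha}-(x+1)^{-\alpha})$ is
\[
\frac{1-\alpha}x-\frac{\alpha}{x(x+1)\bigl((1+1/x)^\alpha-1\bigr)}\le\frac{1-\alpha}x-\frac1{x+1}\le0 .
\]
For a sequence $z$, let $T_n(z)=\sum_{j=1}^{n-1}z_jz_{n-j}/j$. Then $\omega_nv_n=T_n(v)$ for all $n\ge1$.

Let $k\ge2$, and assume that $v_{j+1}/v_j$ is non-decreasing for $1\le j\le k-1$. Write $v_j=C\lambda^jz_j$, where $C,\lambda>0$ are chosen so that $z_{k-1}=z_k=1$. Then $z_1\ge\dots\ge z_k$ and $\omega_nz_n=CT_n(z)$. We must show that $z_{k+1}\ge1$. For $n\in\{k-1,k\}$,
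\[
n\bigl(T_{n+1}(z)-T_n(z)\bigr)=z_1-\sum_{l=1}^{k-2}(z_l-z_{l+1})\,\frac n{n-l}\,z_{n-l}.
\]
The right-hand side is at least as large for $n=k$ as for $n=k-1$. Consequently
\[
k(\omega_{k+1}z_{k+1}-\omega_k)\ge(k-1)(\omega_k-\omega_{k-1})\ge k(\omega_{k+1}-\omega_k),
\]
and $z_{k+1}\ge1$.

Since $\omega_k\ge\omega_2$ for $k\ge2$, comparison with the recursion for the Catalan numbers shows that $b_k$ grows at most exponentially. Hence $v_{k+1}/v_k$ increases to a finite limit $\lambda_*$. Set $u_k=b_k\lambda_*^{-k}$ and $a_k=u_k/r_k$. Then $(ku_k)$ is non-increasing, and $U(x)=\sum_ku_kx^k$ has radius of convergence $1$.

\smallskip\noindent{\it Step 2: $U(1)=1$.}
Let $A(x)=\sum_ka_kx^k$. On $[0,1)$ we have $U-U^2/2=A$, and $U$ and $A$ are strictly increasing from $0$. Thus $U<1$ on $[0,1)$. It follows that $U(1)\le1$ and $A(1)\le1/2$, and that it suffices to exclude $A(1)<1/2$.

If $A(1)<1/2$, choose $K$ with $\omega_K^2/2>A(1)$, and then $x>1$ with $\sum_{k\le K}a_kx^k\le\omega_K^2/2$. For all $k$ we have $\omega_Ku_k\le\frac12(u*u)_k+a_k\one_{\{k\le K\}}$. The partial sums $U_n=\sum_{k\le n}u_kx^k$ therefore satisfy $\omega_KU_n\le\frac12U_{n-1}^2+\frac12\omega_K^2$. By induction $U_n\le\omega_K$ for all $n$, which contradicts the value of the radius of convergence.

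\smallskip\noindent{\it Step 3: the tail.}
By \eqref{profile}, $\mu_t=(1+t)^{-1}\sum_ka_k\delta_k$ is a solution in the sense of Definition \ref{defsol}. Lemma \ref{mass} then gives $M^*<\infty$. As $x\uparrow1$,
\[
(1-U(x))^2=2\sum_ka_k(1-x^k)\sim2M^*(1-x),
\]
so that $U'=A'/(1-U)\sim\sqrt{M^*/2}\,(1-x)^{-1/2}$. Since $(ku_k)$ is monotone, the Tauberian theorem for power series \cite[XIII.5, Theorem 5]{Feller} yields $ku_k\sim\sqrt{M^*/(2\pi k)}$.
\end{proof}

\section{The rescaled equation}

If $c_t$ solves \eqref{coag}, then $f_k(\tau)=tc_t(k)$, with $\tau=\log t$, solves
\begin{equation}\label{resc}
\dot f_k=f_k+\frac12(p*p)_k-\sigma p_k,\qquad p_k=r_kf_k,\qquad\sigma=\sum_{k\ge1}p_k .
\end{equation}

\begin{definition}\label{defet}
An eternal solution is a family of non-negative functions $f_k\in C^1(\R)$, $k\in\N^*$, which satisfies \eqref{resc} and
\[
\sup_{\tau\in\R}\sum_{k\ge1}kf_k(\tau)<\infty,\qquad\inf_{\tau\in\R}f_1(\tau)>0 .
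\]
\end{definition}

Since $\alpha<1$, the series defining $\sigma$ converges uniformly, so $\sigma$ is bounded and continuous.

\begin{theorem}\label{liouville}
The only eternal solution is the constant one, $f_k\equiv a_k$.
\end{theorem}

\subsection{Preliminaries}

\begin{lemma}\label{lower}
For every eternal solution there is $\eta>0$ such that $p_k(\tau)\ge\eta^k$ for all $k$ and $\tau$. Moreover $h_k:=f_k/a_k=p_k/u_k$ satisfies $|\log h_k(\tau)|\le Ck$ for some constant $C$.
\end{lemma}

\begin{proof}
Let $\bar\sigma=\sup\sigma$. For $k\ge2$ we have $\dot p_k\ge r_k(\frac12p_1p_{k-1}-\bar\sigma p_k)$. Integrating from a time which tends to $-\infty$, we get
\[
\inf p_k\ge\frac{\inf p_1}{2\bar\sigma}\,\inf p_{k-1},
\]
and the first claim follows. It applies in particular to the constant solution. As $p_k\le\bar\sigma$ and $u_k\le1$, the second claim follows too.
\end{proof}

We may therefore write \eqref{resc} as
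\begin{equation}\label{xi}
\frac{\dd}{\dd\tau}\log p_k=1+\xi_k,\qquad\xi_k:=r_k\Bigl(\frac{(p*p)_k}{2p_k}-\sigma\Bigr).
\end{equation}

\subsection{Approximate monotonicity}

\begin{prop}\label{propcone}
Every eternal solution satisfies \eqref{cone} at all times.
\end{prop}

The proof rests on the following inequality. It makes no assumption on the terms $p_j$ with $j>k$, and this is what allows an induction.

\begin{lemma}\label{touch}
For each $k\ge2$ there is $\delta_k>0$ with the following property. Let $(p_j)$ be a positive sequence with finite sum $\sigma$, and define $(\xi_j)$ by \eqref{xi}. Let $i<k$ be such that $p_i=\min_{j<k}p_j$. Assume that
\[
p_{j'}\le\tfrac32p_j\quad\text{for all }j<j'<k,\qquad\text{and}\qquad p_k\ge\tfrac32p_i .
\]
Then $\xi_i-\xi_k\ge\delta_k\,p_i$.
\end{lemma}

\begin{proof}
By homogeneity we may take $p_i=1$. Let $\Lambda=3/2$ and $\sigma_0=\Lambda+\sum_{j<k}p_j$. Since $\sigma\ge\sigma_0$, $r_k>r_i$ and $p_k\ge\Lambda$,
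\begin{equation}\label{t0}
\xi_i-\xi_k\ge r_k\Bigl(\sigma_0-\frac{(p*p)_k}{2\Lambda}\Bigr)-r_i\Bigl(\sigma_0-\frac{(p*p)_i}2\Bigr).
\end{equation}
For $j<k$ define
\[
w_j=p_j-1,\qquad d_j=(p_j/\Lambda-1)_+,\qquad g_j=(1-p_j/\Lambda)_+ ,
\]
and let $\Gamma=\sum_{i\le j<k}g_j$. By assumption, $w_j\ge0$, $g_j\le1/3$, and $d_j=0$ for $i\le j<k$.

Insert $p_j=\Lambda(1+d_j-g_j)$ in the first bracket of \eqref{t0}. The terms which are linear in $d-g$ cancel, and
\begin{equation}\label{t1}
\begin{split}
\sigma_0-\frac{(p*p)_k}{2\Lambda}&=\frac\Lambda2\Bigl[k+1-\bigl((d-g)*(d-g)\bigr)_k\Bigr]\\
&\ge\frac\Lambda2\Bigl[k+1-(d*d)_k-(g*g)_k\Bigr].
\end{split}
\end{equation}
In the second bracket, insert $p_j=1+w_j$ for $j<i$ and $p_j=\Lambda(1-g_j)$ for $i\le j<k$. This gives
\begin{equation}\label{t2}
\sigma_0-\frac{(p*p)_i}2=\frac\Lambda2\Bigl[2k-\frac43(i-1)-2\Gamma\Bigr]-\frac12(w*w)_i .
\end{equation}

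We first compare the two terms $d*d$ and $w*w$. For $j<i$ we have $\Lambda d_j\le w_j$. We also have $p_{k-j}\le\Lambda p_{i-j}$, and hence $d_{k-j}\le w_{i-j}$. By symmetry of the convolutions,
\[
\Lambda k\,(d*d)_k=2\Lambda\sum_{j<i}j\,d_jd_{k-j}\le2\sum_{j<i}j\,w_jw_{i-j}=i\,(w*w)_i .
\]
Since $r_k/k\le r_i/i$, we obtain $\Lambda r_k(d*d)_k\le r_i(w*w)_i$.

Let $\rho=\sqrt{k/i}>1$. We have $r_k\ge\rho r_i$ and $(g*g)_k\le k/9$. Combining \eqref{t0}, \eqref{t1} and \eqref{t2}, we find that $\xi_i-\xi_k\ge\frac12\Lambda r_iD$, where
\[
D=\rho\bigl[k+1-(g*g)_k\bigr]-2k+\tfrac43(i-1)+2\Gamma .
\]
It remains to bound $D$ below by a positive number depending only on $i$ and $k$.

If $\rho>3$, then $D\ge\frac83k-2k>0$. Assume now that $\rho\le3$. There are $(2i-k-1)_+$ indices $j$ such that both $j<i$ and $k-j<i$. Therefore
\[
(g*g)_k\le\tfrac19(2i-k-1)_++\tfrac23\Gamma .
\]
Since $\frac23\rho\le2$, this gives $D\ge\min(D_1,D_2)$, with
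\[
D_1=\rho(k+1)-2k+\tfrac43(i-1),\qquad D_2=D_1-\tfrac\rho9(2i-k-1).
\]
Substituting $k=\rho^2i$ and setting $x=\rho-1>0$, we get
\begin{align*}
D_1&=(i-1)\bigl(x^3+x^2-x+\tfrac13\bigr)+\rho x^2,\\
D_2&=\tfrac29(i-1)\bigl(5x^3+6x^2-4x+1\bigr)+\rho x^2+\tfrac\rho9(\rho^2-1).
\end{align*}
Both are positive, because $x^2-x+\frac13$ and $6x^2-4x+1$ have no real root.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcone}]
Let $k\ge2$, and assume that $p_{j'}\le\frac32p_j$ at all times for $j<j'<k$. This is an empty condition for $k=2$. Let $R=p_k/\min_{j<k}p_j$. By Lemma \ref{lower}, $\log R$ is bounded and locally Lipschitz on $\R$. At almost every time its derivative equals $\xi_k-\xi_i$, where $i$ achieves the minimum. By Lemmas \ref{lower} and \ref{touch}, this derivative is at most a fixed negative constant almost everywhere on $\{R\ge3/2\}$. If $R$ exceeded $3/2$ at some time, it would thus tend to infinity as $\tau\to-\infty$. Hence $R\le3/2$, which completes the induction.
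\end{proof}

\begin{rem}{\rm
The lemma fails with $1$ in place of $3/2$. If $p_j=1$ for $j\le k$ and the remaining terms are negligible, then $\xi_k-\xi_{k-1}=\frac12[(k+2)r_{k-1}-(k+1)r_k]$, which is positive for large $k$.}
\end{rem}

\subsection{The entropy inequality}
For $x>0$ let
\[
\Phi(x)=x-1-\log x,\qquad\Psi(x)=x\Phi(1/x)=1-x+x\log x .
\]
Both functions are non-negative.

\begin{prop}\label{ineq}
Let $(p_k)$ be a positive summable sequence satisfying \eqref{cone}, and let $h_k=p_k/u_k$. Then
\[
\sum_{i,j\ge1}u_iu_j\frac{h_ih_j}{h_{i+j}}\ge2\sum_{k\ge1}a_kh_k .
\]
\end{prop}

We begin with an elementary fact.

\begin{lemma}\label{elem}
Let $0<\rho\le1/2$ and $x,y>0$. If $\rho y\le3/2$ and $\rho xy\le3/2$, then
\[
\rho y\,\Psi(x)\le\Phi(x)+\rho\,\Phi(y).
\]
\end{lemma}

\begin{proof}
Set $z=\rho y$. We show that
\begin{equation}\label{chain}
z\Psi(x)-\Phi(x)\le\frac{(4z-3)_+}{12}\le\rho\,\Phi(y).
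\end{equation}
For the second inequality we may assume $z\ge3/4$. The function $\rho\mapsto\rho\Phi(z/\rho)$ has derivative $-\log(z/\rho)$, so it decreases on $(0,1/2]$. The tangent to $\Phi$ at $3/2$ gives $\Phi(2z)\ge\frac23z-\log\frac32\ge\frac23z-\frac12$. Thus $\rho\Phi(y)\ge\frac12\Phi(2z)\ge(4z-3)/12$.

We turn to the first inequality. If $x\le1$, then, because $z\le3/2$,
\[
z\Psi(x)-\Phi(x)=\sum_{n\ge2}\frac{(1-x)^n}n\Bigl(\frac z{n-1}-1\Bigr)\le\frac{(z-1)_+}2\le\frac{(4z-3)_+}{12}.
\]
If $x\ge1$, then $3\Psi(x)\le(x+2)\Phi(x)$. Indeed the difference vanishes at $1$, and its derivative is $2(x-1/x-2\log x)\ge0$. Using $zx\le3/2$, we deduce that
\[
z\Psi(x)-\Phi(x)\le\Bigl(\frac{zx+2z}3-1\Bigr)\Phi(x)\le\frac{4z-3}6\,\Phi(x).
\]
This is non-positive if $z\le3/4$. Otherwise $x<2$, so that $\Phi(x)<1/2$, and \eqref{chain} holds again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
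For $i,j\ge1$ define
\[
E_{ij}=\frac{h_ih_j}{h_{i+j}}+h_{i+j}-h_i-h_j,\qquad G_{ij}=h_i\,\Phi(h_j/h_i)\ge0 .
\]
The idea is to bound the three-body terms $E_{ij}$ below by two-body terms which telescope. With $k=i+j$, a direct computation gives
\begin{equation}\label{ident}
E_{ij}+G_{ij}=G_{ik}+h_i\,\Phi(h_j/h_k).
\end{equation}
We claim that
\begin{align}
u_iu_j(E_{ij}+G_{ij})&\ge u_iu_kG_{ik}+u_ju_kG_{jk}&&\text{if }i<j,\label{off}\\
\tfrac12u_i^2E_{ii}&\ge u_iu_kG_{ik}&&\text{if }i=j.\label{diag}
\end{align}
Recall from Proposition \ref{prof} that $(nu_n)$ is non-increasing. In particular $u_{2i}\le u_i/2$, and \eqref{diag} follows from \eqref{ident}, since $G_{ii}=0$.

Let now $i<j$, and set
\[
\rho=\frac{u_k}{u_i},\qquad x=\frac{h_j}{h_k},\qquad y=\frac{h_k}{h_i}.
\]
Then $\rho\le i/k\le1/2$ and $1-u_k/u_j\ge i/k\ge\rho$. Moreover $G_{ik}=h_i\Phi(y)$ and $G_{jk}=h_iy\Psi(x)$. By \eqref{ident}, the difference between the two sides of \eqref{off} equals
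\[
u_iu_jh_i\Bigl[\Phi(x)+\Bigl(1-\frac{u_k}{u_j}\Bigr)\Phi(y)-\rho y\Psi(x)\Bigr].
\]
By \eqref{cone},
\[
\rho y=\frac{p_k}{p_i}\le\frac32,\qquad\rho xy=\frac{u_k}{u_j}\,\frac{p_j}{p_i}\le\frac32 .
\]
So Lemma \ref{elem} applies, and \eqref{off} follows.

Sum \eqref{off} and \eqref{diag} over $i\le j$ with $i+j\le n$. On the right-hand side, each pair $l<k\le n$ appears exactly once. Hence
\[
\frac12\sum_{i+j\le n}u_iu_jE_{ij}\ge\sum_{l<k\le n}u_lu_kG_{lk}-\sum_{i<j,\ i+j\le n}u_iu_jG_{ij}\ge0 .
\]
Let $n\to\infty$. By \eqref{profile} we have $\sum_{i,j}u_iu_jh_{i+j}=2\sum_k(u_k-a_k)h_k$ and $\sum_{i,j}u_iu_j(h_i+h_j)=2\sum_ku_kh_k$, and both sums are finite. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{liouville}}
Let $f$ be an eternal solution, and set
\[
H(\tau)=\sum_{k\ge1}a_k\,\Phi(h_k(\tau))\ge0 .
\]
\begin{enumerate}
\item By Lemma \ref{lower}, $\sum_ka_k|\log h_k|\le CM^*$, so $H$ is bounded on $\R$. Let $F=\sum_kf_k=\sum_ka_kh_k$. Summing \eqref{resc} gives $\dot F=F-\sigma^2/2$. On the other hand, by \eqref{xi},
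\[
a_k\frac{\dd}{\dd\tau}\log h_k=a_k-\sigma u_k+\frac12\sum_{i+j=k}u_iu_j\frac{h_ih_j}{h_k}.
\]
Integrate this over $[\tau,\tau']$ and sum over $k$, using monotone convergence for the last term. Since $\sum_ka_k=1/2$ and $\sum_ku_k=1$, we obtain
\[
H(\tau)-H(\tau')=\frac12\int_\tau^{\tau'}\Bigl[(\sigma-1)^2+\sum_{i,j}u_iu_j\frac{h_ih_j}{h_{i+j}}-2F\Bigr].
\]
By Propositions \ref{propcone} and \ref{ineq}, the integrand is at least $(\sigma-1)^2$. Thus $H$ is non-increasing, and $\int_\R(\sigma-1)^2<\infty$.

\item Each $f_k$ is bounded and Lipschitz on $\R$. We can therefore choose $\tau_n\to-\infty$ such that $f_k(\tau_n+\cdot)$ converges locally uniformly to some $\tilde f_k$, for every $k$. The bound on $\sum_kkf_k$ shows that $\sigma(\tau_n+\cdot)$ converges locally uniformly to $\tilde\sigma=\sum_kr_k\tilde f_k$, and that $\tilde f$ is an eternal solution. By the previous point, $\tilde\sigma\equiv1$. Hence
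\[
\frac{\dd}{\dd\tau}\tilde f_k=\frac12(\tilde p*\tilde p)_k-(r_k-1)\tilde f_k .
\]
For $k=1$ this says that $\tilde f_1$ is constant. For $k\ge2$, if $\tilde f_1,\dots,\tilde f_{k-1}$ are constant, then the only solution which is bounded on $\R$ is constant. So $\tilde f$ is constant and solves \eqref{profile}, that is, $\tilde f=a$.

\item We have $f_k\le C/k^\alpha\cdot p_k$ with $\sum_kp_k$ bounded, so the tails of $\sum_kf_k$ are uniformly small. We also have $a_k|\log h_k|\le Cka_k$. Therefore $H(\tau_n)\to0$. As $H$ is non-negative and non-increasing, and $\tau_n\to-\infty$, we conclude that $H\equiv0$. Hence $f\equiv a$.\qed
\end{enumerate}

\section{Limiting concentrations}

\subsection{Proof of Theorem \ref{main}}
Recall that we have reduced to $m_0=1$. Point (1) is Lemma \ref{mass}. For the other points, let $(\mu^n_t)_{t\ge0}$, $n\ge1$, be solutions starting from $\mu_0$, and let $t_n\to\infty$. Working with a sequence of solutions will give the stated uniformity. Define
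\[
\nu^n_\tau=t\,\mu^n_t\qquad\text{with }t=t_ne^\tau,\ \tau\in\R .
\]
Then $\la\nu^n_\tau,m\ra\le C$, and for bounded measurable $\phi$,
\begin{equation}\label{weakresc}
\frac{\dd}{\dd\tau}\la\nu^n_\tau,\phi\ra=\la\nu^n_\tau,\phi\ra+\frac12\la\nu^n_\tau\otimes\nu^n_\tau,(mm')^\alpha\Delta\phi\ra
\end{equation}
in the integral sense.

The functions $\tau\mapsto\nu^n_\tau([k,k+1))$ are thus uniformly bounded and uniformly Lipschitz. From any subsequence we can extract another one along which they converge locally uniformly to functions $f_k$, for all $k$. We have $\sum_kkf_k\le C$. By Lemma \ref{small}, $f_1\ge c$, and the restriction of $\nu^n_\tau$ to $[k,k+1)$ converges weakly to $f_k(\tau)\delta_k$. Since $\alpha<1$, the bound on the mass shows that
\[
m^\alpha\,\nu^n_\tau(\dd m)\longrightarrow\sum_{k\ge1}r_kf_k(\tau)\,\delta_k
\]
weakly as finite measures, for every $\tau$.

Take for $\phi$ a continuous function which equals $1$ at $k$ and vanishes outside $[k-\frac12,k+\frac12]$. By dominated convergence we can pass to the limit in the integral form of \eqref{weakresc}, and we obtain the integral form of \eqref{resc}. Its integrand is continuous, so $f$ is an eternal solution. By Theorem \ref{liouville}, $f\equiv a$. The limit does not depend on the subsequence. Hence, for every $\tau$, $\nu^n_\tau$ converges weakly to $\sum_ka_k\delta_k$.

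It remains to show that no mass is lost in this limit. Let $0<\varepsilon<1$, and apply \eqref{massineq} to $\mu^n$ with $t=(1-\varepsilon)t_n$ and $\delta=\varepsilon t_n$. Since $m\wedge L$ is bounded and continuous, we get
\[
\limsup_{n\to\infty}\sqrt{\la\nu_0^n,m\ra}\le\sqrt{\frac{M^*}{1-\varepsilon}}+C\,\frac{L^{1/2-\alpha}}{\sqrt\varepsilon}.
\]
Let $L\to\infty$, and then $\varepsilon\to0$. Together with Fatou's lemma, this shows that $\la\nu^n_0,m\ra\to M^*$. Therefore $m\,\nu^n_0(\dd m)$ converges weakly to $\sum_kka_k\delta_k$, which is point (2).

Point (3) is the special case $\phi=1$, $m^\alpha$, $m$. For point (4), note that the fractional part is bounded and subadditive, so that $\mu_t$ remains carried by $\N^*$. For measures on $\N^*$, weak convergence implies convergence in total variation, by Scheff\'e's lemma.\qed

\subsection{The stochastic model}
Consider $n$ particles of unit mass, and let each pair of particles with masses $m,m'$ merge at rate $(mm')^\alpha/n$. This is the Marcus--Lushnikov process. Denote by $c^n_t(k)$ the number of particles of mass $k$ at time $t$, divided by $n$.

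\begin{cor}
For every $k\ge1$,
\[
\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \mathbb E\,\bigl|t\,c^n_t(k)-a_k\bigr|=0 .
\]
\end{cor}

\begin{proof}
The ratio $(mm')^\alpha/(mm')$ is bounded on $\N^*\times\N^*$ and vanishes at infinity. Under this condition, \cite[Theorem 4.1]{Norris} states that the laws of the processes $c^n$ are tight in the Skorokhod space, for the vague topology, and that every limit point is almost surely a solution of \eqref{coag} starting from $\delta_1$.

Such a solution has continuous coordinates and mass at most $1$, so it satisfies Definition \ref{defsol}. Since $c^n_t(k)\le1$, it follows that for each fixed $t$ the upper limit in $n$ is at most the supremum of $|t\mu_t(\{k\})-a_k|$ over all solutions starting from $\delta_1$. By Theorem \ref{main}, this supremum tends to $0$ as $t\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~J. Aldous.
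\newblock Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists.
\newblock {\em Bernoulli}, 5:3--48, 1999.

\bibitem{CT}
J.~A. Ca\~nizo and S.~Throm.
\newblock The scaling hypothesis for Smoluchowski's coagulation equation with bounded perturbations of the constant kernel.
\newblock {\em J. Differential Equations}, 270:285--342, 2021.

\bibitem{vDE}
P.~G.~J. van Dongen and M.~H. Ernst.
\newblock Cluster size distribution in irreversible aggregation at large times.
\newblock {\em J. Phys. A}, 18:2779--2793, 1985.

\bibitem{EMP}
M.~Escobedo, S.~Mischler, and B.~Perthame.
\newblock Gelation in coagulation and fragmentation models.
\newblock {\em Comm. Math. Phys.}, 231:157--188, 2002.

\bibitem{Feller}
W.~Feller.
\newblock {\em An introduction to probability theory and its applications, Vol.~II}.
\newblock Wiley, second edition, 1971.

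\bibitem{Fournier}
N.~Fournier.
\newblock On gelation for the Smoluchowski coagulation equation.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 2025.

\bibitem{HEZ}
E.~M. Hendriks, M.~H. Ernst, and R.~M. Ziff.
\newblock Coagulation equations with gelation.
\newblock {\em J. Statist. Phys.}, 31:519--563, 1983.

\bibitem{HS}
J.~Hofbauer and K.~Sigmund.
\newblock {\em Evolutionary games and population dynamics}.
\newblock Cambridge University Press, 1998.

\bibitem{Jeon}
I.~Jeon.
\newblock Existence of gelling solutions for coagulation-fragmentation equations.
\newblock {\em Comm. Math. Phys.}, 194:541--567, 1998.

\bibitem{Kaluza}
T.~Kaluza.
\newblock \"Uber die Koeffizienten reziproker Potenzreihen.
\newblock {\em Math. Z.}, 28:161--170, 1928.

\bibitem{Lau}
P.~Lauren\c cot.
\newblock On a class of continuous coagulation-fragmentation equations.
\newblock {\em J. Differential Equations}, 167:245--274, 2000.

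\bibitem{LM}
P.~Lauren\c cot and S.~Mischler.
\newblock Liapunov functionals for Smoluchowski's coagulation equation and convergence to self-similarity.
\newblock {\em Monatsh. Math.}, 146:127--142, 2005.

\bibitem{Ley83}
F.~Leyvraz.
\newblock Existence and properties of post-gel solutions for the kinetic equations of coagulation.
\newblock {\em J. Phys. A}, 16:2861--2873, 1983.

\bibitem{LeyRev}
F.~Leyvraz.
\newblock Scaling theory and exactly solved models in the kinetics of irreversible aggregation.
\newblock {\em Phys. Rep.}, 383:95--212, 2003.

\bibitem{LT81}
F.~Leyvraz and H.~R. Tschudi.
\newblock Singularities in the kinetics of coagulation processes.
\newblock {\em J. Phys. A}, 14:3389--3405, 1981.

\bibitem{LT82}
F.~Leyvraz and H.~R. Tschudi.
\newblock Critical kinetics near gelation.
\newblock {\em J. Phys. A}, 15:1951--1964, 1982.

\bibitem{MP}
G.~Menon and R.~L. Pego.
\newblock Approach to self-similarity in Smoluchowski's coagulation equations.
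\newblock {\em Comm. Pure Appl. Math.}, 57:1197--1232, 2004.

\bibitem{MN}
M.~Merle and R.~Normand.
\newblock Self-organized criticality in a discrete model for Smoluchowski's equation.
\newblock arXiv:1410.8338, 2014.

\bibitem{NZ}
R.~Normand and L.~Zambotti.
\newblock Uniqueness of post-gelation solutions of a class of coagulation equations.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:189--215, 2011.

\bibitem{Norris}
J.~R. Norris.
\newblock Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent.
\newblock {\em Ann. Appl. Probab.}, 9:78--109, 1999.

\end{thebibliography}
\end{document}
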